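\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cV{{\mathcal V}}

\begin{document}
\title[Characteristic foliation on singular divisors]{Characteristic foliation on singular divisors in holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a non-uniruled prime divisor in a projective holomorphic symplectic manifold $X$. Amerik and Campana proved that if $D$ is smooth and its characteristic foliation is algebraic, then, on a finite \'etale cover, $D$ comes from a curve on a two-dimensional factor of $X$. We prove this when $D$ is only normal and $\Q$-factorial, in particular when its singular locus has codimension at least four. We also prove it for arbitrary singularities when the leaves are the fibres of a morphism. The number four is optimal in every dimension, already on Hilbert schemes of $K3$ surfaces.

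More generally, for any non-uniruled normal $\Q$-factorial $D$, we compute the dimension of the Zariski closure of a very general leaf from the cohomology class of $D$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $2n\geq4$, let $\sigma$ be a holomorphic symplectic form on it, and let $D\subset X$ be a prime divisor, possibly singular. On the smooth locus of $D$, the kernel of $\sigma$ is a foliation by curves, the \emph{characteristic foliation} $\cF$. We write $r(D)$ for the dimension of the Zariski closure of a very general leaf, and call $\cF$ \emph{algebraic} if $r(D)=1$.

The closures of the leaves are rational curves exactly when $D$ is uniruled. For smooth $D$, Hwang and Viehweg \cite{HV} showed that $\cF$ is not algebraic if $D$ is of general type. Amerik and Campana \cite{AC} then proved that an algebraic $\cF$ with non-rational leaves is isotrivial and comes from a product. When $X$ is irreducible and $D$ is smooth, Campana conjectured that $r(D)$ is determined by the sign of the Beauville--Bogomolov square $q(D)$. This was established by Amerik--Guseva \cite{AG} and Abugaliev \cite{Ab1,Ab2}, using a Lagrangian fibration when $q(D)=0$. Examples in \cite{AC}, \cite{HO} and the survey \cite{AH} show that some restriction on the singularities is necessary. Our purpose is to find out how singular $D$ is allowed to be.

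The main theorem is the following.

\begin{theorem}\label{main}
Suppose that $D$ is not uniruled and that $\cF$ is algebraic, with general leaf of geometric genus $g$. Assume one of the following:

\emph{(a)} $D$ is normal and $\Q$-factorial;

\emph{(b)} there is a morphism from $D$ to a projective variety whose general fibre is the closure of a leaf.

Then there are a finite \'etale cover $p:S\times Y\to X$, with $S$ a $K3$ or abelian surface and $Y$ holomorphic symplectic, and a curve $C\subset S$, such that $D=p(C\times Y)$ and the leaves come from the curves $C\times\{y\}$.

In particular, the family of leaves is isotrivial, the normalization of $D$ is smooth, and its canonical class is nef and abundant, with $\nu=\kappa=1$ if $g\geq2$ and $\nu=\kappa=0$ if $g=1$.
\end{theorem}

By Grothendieck's theorem \cite[XI, 3.14]{SGA}, a hypersurface whose singular locus has codimension at least four in it is locally factorial. So (a) holds for such $D$. For normal $D$, condition (a) is also necessary, since the conclusion forces $D$ to be smooth. No assumption on the singularities is made in (b).

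Codimension four cannot be lowered, in any dimension.

\begin{theorem}\label{sharp}
For every $n\geq2$ there are a projective $K3$ surface $S$ and a normal prime divisor $D\subset S^{[n]}$ with $q(D)=2n-2>0$ such that:

\emph{(1)} the singular locus of $D$ has codimension three in $D$;

\emph{(2)} $\cF$ is algebraic, its general leaf has genus at least two, and the family of leaves is not isotrivial.

For $n=2$, the divisor $D$ is ample and has terminal singularities.
\end{theorem}

Thus the theorems of Hwang--Viehweg, Amerik--Campana and Abugaliev all fail for terminal threefolds.

What we prove on the positive side does not require $\cF$ to be algebraic. To state it, take a finite \'etale cover $T\times X_1\times\dots\times X_s$ of $X$, where $T$ is an abelian variety and $X_i$ is irreducible hyperk\"ahler of dimension $2n_i$. Choose a component of the inverse image of $D$, and write its class as $D_0+D_1+\dots+D_s$. The class $D_0$ is a semi-positive hermitian form, whose kernel is an abelian subvariety $K\subset T$. Let $G\subset T$ be the smallest abelian subvariety whose tangent space contains the $\sigma$-orthogonal $K^\perp$. If $D$ is not uniruled, all $q(D_i)$ are non-negative (proposition \ref{flop}). Set
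$$e=\dim G+\sum_{q(D_i)>0}2n_i+\sum_{q(D_i)=0,\ D_i\neq0}n_i .$$
Set $\epsilon=0$ if $G\subset K$ and all $q(D_i)$ vanish, and $\epsilon=1$ otherwise.

\begin{theorem}\label{closure}
If $D$ is normal, $\Q$-factorial and not uniruled, then $r(D)=e-\epsilon$.
\end{theorem}

To our knowledge this is new even for smooth $D$ when $X$ is not irreducible. It has the following two consequences.

\begin{corollary}\label{irred}
Let $X$ be irreducible hyperk\"ahler and $D$ normal and $\Q$-factorial. If $q(D)<0$, the leaves are rational. If $q(D)=0$, then $r(D)=n$, and a very general leaf is dense in a component of a fibre of a rational Lagrangian fibration. If $q(D)>0$, a very general leaf is Zariski dense in $D$.
\end{corollary}

\begin{corollary}\label{kappa}
If $D$ is normal and $\Q$-factorial, then $\kappa(D)\leq r(D)$. In particular, if $D$ is of general type, a very general leaf is Zariski dense.
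\end{corollary}

\begin{rem}
The inequality $r(D)\leq e-\epsilon$, when some $D_i$ is non-zero and isotropic, uses the Lagrangian (SYZ) conjecture: a nef line bundle on an irreducible hyperk\"ahler manifold is semi-ample. Proofs of it appear in the recent preprints \cite{EM,OA}. The same input gives the upper bound and the fibration in the case $q(D)=0$ of corollary \ref{irred}. Nothing else depends on it. In particular, theorems \ref{main} and \ref{sharp}, corollary \ref{kappa} and the inequality $r(D)\geq e-\epsilon$ do not. We do not treat non-projective $X$.
\end{rem}

The starting point of the proof is an idea of Abugaliev \cite{Ab2}. For $D$ smooth, nef and big in an irreducible $X$, he uses a Lefschetz hyperplane theorem to write the class of an $\cF$-invariant divisor as $D\beta$, and then compares $q(D,\beta)=0$ with the sign of $\beta^2$. We show that such a factorization exists for every Cartier divisor on a nef prime divisor of numerical dimension at least two, whatever its singularities. We then show that the Cartier condition survives the flops which make $D$ nef. Finally, we determine $\beta$ on each factor of the Bogomolov decomposition. Moduli of curves and generic semi-positivity, on which \cite{AC} relies, are not needed.

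Section \ref{classes} contains the factorization, section \ref{flops} the flops, and section \ref{products} the computation of $\beta$. Theorems \ref{main} and \ref{closure} and the corollaries are deduced in section \ref{proofs}. The examples are built in section \ref{examples}.

\section{Cohomology classes of invariant divisors}\label{classes}

\subsection{First integrals}

A dominant rational map $f:D\dashrightarrow B\subset\PP^N$ is \emph{invariant} if it is constant along the leaves. By \cite{Bo}, the largest possible dimension of $B$ is $2n-1-r(D)$. Neither finite \'etale covers nor symplectic birational maps which are isomorphisms in codimension one change $r(D)$.

Let $Z$ be the Weil divisor on $D$ obtained as the closure of the inverse image of a general hyperplane section of $B$. We call an invariant map $f$ \emph{admissible} in each of the following cases:

(A) $D$ is normal and $Z$ is $\Q$-Cartier;

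(B) $f$ is a morphism.

\noindent In both cases, $Z$ represents a class $\alpha\in\mathrm{Pic}(D)_\Q$, and $\alpha^2$ is represented by an effective cycle, since two general hyperplanes give divisors with no common component. If $\hat D$ is a component of the inverse image of $D$ in a finite \'etale cover of $X$, the map induced by $f$ on $\hat D$ is again admissible.

A hyperplane in the tangent space to $D$ at a smooth point either contains $\cF$ or is symplectic. Hence a prime divisor $Z'\subset D$ meeting the smooth locus is tangent to $\cF$ if and only if $\sigma^{n-1}|_{Z'}=0$, that is, if and only if $\int_{Z'}(\sigma\bar\sigma)^{n-1}=0$.

\subsection{A Lefschetz property of nef divisors}

We write $\nu$ for the numerical dimension of a nef class. The Hodge index theorem will be used in the following form.

\smallskip
(HI) \emph{On a projective manifold of dimension $d$, let $h_1,\dots,h_{d-2}$ be nef $(1,1)$-classes. The form $(a,a')\mapsto aa'h_1\cdots h_{d-2}$ on $H^{1,1}_\R$ has at most one positive eigenvalue. So if $h$ has positive square, the form is negative semi-definite on $h^\perp$, and the isotropic vectors of $h^\perp$ are orthogonal to all classes.}
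\smallskip

Intersection numbers on $D$ are denoted by $(\ )_D$. They may be computed on a resolution, where (HI) applies. For $\alpha\in\mathrm{Pic}(D)_\Q$, let $[\alpha]\in H^4(X,\Q)$ be the class of the corresponding cycle. For $a\in H^2(X)$ we put $[a]=Da$.

\begin{proposition}\label{lef}
Let $X$ be any projective manifold of dimension at least four, and $D\subset X$ a nef prime divisor with $\nu(D)\geq2$. For every $\alpha\in\mathrm{Pic}(D)_\Q$ there is $\beta\in NS(X)_\Q$ with $[\alpha]=D\beta$.
\end{proposition}

\begin{proof}
It is enough to find $\beta\in H^{1,1}(X,\R)$, since multiplication by $D$ is a morphism of polarizable rational Hodge structures. Restriction to a general four-dimensional complete intersection is bijective on $H^2$ and injective on $H^4$, and $D$ stays prime. So we may assume $\dim X=4$. Fix an ample class $H$; then $D^2H^2>0$. Put
$$E=H^{1,1}(X,\R),\quad N=\{u\in E: Du=0\},\quad M=DE+HN\subset H^{2,2}(X,\R).$$
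A non-zero $u\in N$ satisfies $uDH^2=0$. By the usual Hodge index theorem,
\begin{equation}\label{neg}
u^2H^2<0\qquad(u\in N,\ u\neq0).
\end{equation}

We first claim that the intersection form is positive semi-definite on $M^\perp$. Choose a complement $E_1$ of $N$ in $E$, and consider the linear maps
$$E_1\oplus N\to H^{2,2}(X,\R),\qquad(a,u)\mapsto(D+tH)a+Hu.$$
For $t>0$ the image is $(D+tH)E$. For $t=0$ the image is $M$, and the map is injective: multiplying $Da+Hu=0$ by $Hu$ gives $u=0$ by \eqref{neg}, and then $a=0$. So $M^\perp$ is the limit, in the Grassmannian, of the spaces of real $(2,2)$-classes which are primitive for the ample classes $D+tH$. These spaces are positive definite by the Hodge--Riemann relations. The claim follows.

Next, for $u\in N$ we have $(uH^2)_D=(u^2H)_D=0$. By (HI) on $D$, this gives
\begin{equation}\label{rad}
[\alpha]\cdot Hu=(\alpha uH)_D=0.
\end{equation}

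Now consider the form $b(a,a')=(aa'D)_D$ on $E\oplus\R\alpha$. Since $D$ is a Cartier divisor on $X$, the self-intersection formula gives $b(a,a')=[a]\cdot[a']$. As $D$ is nef and $b(H,H)>0$, (HI) applies to $b$. In particular, the radical of $b|_E$ is orthogonal to $\alpha$. Hence there is $\beta_1\in E$ such that $\gamma=\alpha-\beta_1$ is $b$-orthogonal to $E$, and then $b(\gamma,\gamma)\leq0$.

The class $y=[\gamma]=[\alpha]-D\beta_1$ is orthogonal to $DE$ by construction, and to $HN$ by \eqref{rad}. So $y\in M^\perp$ and $y^2\leq0$. By the claim, $y$ is orthogonal to all of $M^\perp$. Thus $y=D\beta_2+Hu$ with $\beta_2\in E$ and $u\in N$. Finally $0=yHu=u^2H^2$, so $u=0$ and $[\alpha]=D(\beta_1+\beta_2)$.
\end{proof}

Letting an ample class degenerate in the Hodge--Riemann relations is a familiar device; see for example \cite{dCM}.

We return to the symplectic manifold $X$.

\begin{corollary}\label{three}
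Let $D$ be nef with $\nu(D)\geq2$, and let $f$ be admissible. Then $[Z]=D\beta$ for some $\beta\in NS(X)_\Q$, and for all nef $(1,1)$-classes $h_j$ on $X$,
\begin{align}
D\beta\sigma^{n-1}&=0,\label{R1}\\
D\beta\,h_1\cdots h_{2n-2}&\geq0,\label{R2}\\
D\beta^2h_1\cdots h_{2n-3}&\geq0.\label{R3}
\end{align}
\end{corollary}

\begin{proof}
Take $\beta$ from proposition \ref{lef}. The components of $Z$ are tangent to $\cF$, which gives \eqref{R1}, and $Z$ is effective, which gives \eqref{R2}. For \eqref{R3} we may assume that the $h_j$ are K\"ahler. Put $\Omega=h_1\cdots h_{2n-3}$ and $\gamma=\alpha-\beta|_D$. Since $[\gamma]=0$, we have $(\gamma a\Omega)_D=0$ for all $a\in H^2(X)$. So $(\gamma^2\Omega)_D\leq0$ by (HI), and
$$0\leq(\alpha^2\Omega)_D=D\beta^2\Omega+(\gamma^2\Omega)_D\leq D\beta^2\Omega.\qedhere$$
\end{proof}

\section{Passing to a nef model}\label{flops}

In this section and the next, $X=T\times X_1\times\dots\times X_s$, and the class of $D$ is $D_0+\dots+D_s$.

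\begin{proposition}\label{flop}
Suppose that $D$ is not uniruled, or that $X$ is irreducible and $q(D)\geq0$. Then there are projective irreducible hyperk\"ahler manifolds $X_i'$, birational to the $X_i$, such that the strict transform $D'\subset T\times\prod X_i'$ of $D$ is nef. Admissible maps on $D$ stay admissible on $D'$, and $D'$ is normal if $D$ is.
\end{proposition}

Birational maps of hyperk\"ahler manifolds induce isometries on $H^2$. So this proposition shows that $q(D_i)\geq0$, and that $D$ and $D'$ have the same $e$ and $\epsilon$.

\begin{proof}
Since $H^1(X_i,\cO)=0$, the bundle $\cO(D)$ is an exterior tensor product. By the K\"unneth formula each $D_i$ is the class of an effective divisor, so $D_0$ is nef. On each $X_i$, run the minimal model program for a small multiple of such a divisor.

Multiplying a step by the other factors, we get a birational contraction $\pi:X\to\bar X$ such that $-D$ is $\pi$-ample. Its exceptional locus lies in $D$. The variety $\bar X$ has canonical singularities, so the fibres of $\pi$ are rationally chain connected \cite{HM}. If $\pi$ were divisorial, it would contract $D$, and $D$ would be uniruled. For irreducible $X$, the class $D$ would moreover be $q$-orthogonal to a nef and big class, so that $q(D)<0$. Hence $\pi$ is small.

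Flops of projective irreducible hyperk\"ahler manifolds are again such manifolds, and any sequence of flops in this program terminates (\cite{Na}, \cite[Theorem 4.1]{MZ}; see also \cite{LP}). So it remains to follow admissibility and normality through a single flop $\pi':X'\to\bar X$, where $X'$ is smooth and the transform $D'$ is $\pi'$-ample.

By Kawamata--Viehweg vanishing, $R^j\pi_*\cO_X=R^j\pi_*\cO_X(-D)=0$ for $j>0$. Therefore
\begin{equation}\label{van}
\pi_*\cO_D=\cO_{\pi(D)},\qquad R^j\pi_*\cO_D=0\quad(j>0).
\end{equation}

\medskip
{\bf First case: $D$ is normal.} Let $P'\subset X'$ be the inverse image of $\pi(\mathrm{Exc}\,\pi)$. It has codimension at least two, and $X'\setminus P'\cong X\setminus\mathrm{Exc}\,\pi$. We claim that $D'\cap P'$ has codimension at least two in $D'$.

If not, blowing up a component of $D'\cap P'$ of codimension two in $X'$ gives a divisor $E$ of discrepancy one over $X'$, hence also over $X$. As $X$ is smooth, $E$ is obtained by blowing up a subvariety $P\subset X$ of codimension two. By the negativity lemma \cite[Lemma 3.38]{KM},
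$$\mathrm{mult}_PD=\mathrm{ord}_ED>\mathrm{ord}_ED'\geq1.$$
This contradicts the normality of $D$ and proves the claim. So the hypersurface $D'$ is smooth in codimension one, hence normal.

Suppose that $aZ$ is Cartier on $D$, and let $Z'\subset D'$ be the strict transform of $Z$. Let $\Phi=\pi^{-1}(x)$ be a positive-dimensional fibre; it is contained in $D$. In the analytic topology, the exponential sequences and the vanishings above give
$$(R^1\pi_*\cO_X^*)_x=H^2(\Phi,\Z)=(R^1\pi_*\cO_D^*)_x.$$
So, for a small neighbourhood $U$ of $x$, the bundle $\cO_D(aZ)$ is the restriction of a line bundle on $\pi^{-1}(U)$. Its transform on $\pi'^{-1}(U)$ is reflexive of rank one, hence invertible, because $X'$ is smooth. The restriction of this transform to $D'$ agrees with $\cO_{D'}(aZ')$ outside $P'$. By the claim and normality, they agree everywhere over $U$. Thus $aZ'$ is Cartier, and (A) is preserved.

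\medskip
{\bf Second case: $f$ is a morphism.} We show that $f$ contracts the fibres of $\pi$. By \eqref{van} it then factors through $\pi(D)=\pi'(D')$, so (B) is preserved.

Suppose not, and put $L=f^*\cO(1)$. By rational chain connectedness, there are rational curves contracted by $\pi$ and of positive $L$-degree. Choose such a curve $C$ of minimal degree for a fixed ample class, and a component $\cV$ of the space of rational curves on $X$ containing it. All members of $\cV$, and their limits, are contracted by $\pi$ and so lie in $D$. A reducible or multiple limit would have a component of smaller degree on which $L$ is positive. So $\cV$ is unsplit.

Let $P\subset D$ be the locus covered by $\cV$, and $P_x$ the locus covered by the members through a very general point $x\in P$. Rational curves on a hyperk\"ahler manifold of dimension $2n_i$ move in families of dimension at least $2n_i-2$ \cite[Theorem 4.1]{AV}. Hence $\dim\cV\geq2n-2$. By bend-and-break \cite[IV.2]{Ko},
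$$\dim P+\dim P_x=\dim\cV+2\geq2n.$$
Every curve in $P_x$ is numerically proportional to $C$ in $D$ \cite[II.4.19]{Ko}, so $f$ is finite on $P_x$.

Let $z$ be a general point of a component of $P_x$ of maximal dimension. Holomorphic forms on a resolution of $P$ come from its rational quotient, which contracts $P_x$. So $T_zP_x\subset(T_zP)^\perp$, and the two spaces are equal by the dimension estimate. Thus $df$ is injective on $(T_zP)^\perp$.

We can therefore choose holomorphic functions $u_1,\dots,u_c$ on $X$ near $z$, whose restrictions to $D$ are pulled back by $f$, and whose differentials restrict to a basis of the dual of $(T_zP)^\perp$. Their Hamiltonian vector fields span $T_zX/T_zP$. They are also tangent to $D$, because $du_j$ vanishes on $\cF=TD^\perp$ along the smooth locus. Their flows thus preserve $D$, and move $P\subset D$ so as to fill an open subset of $X$. This is a contradiction.
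\end{proof}

\section{Closures of the leaves on a nef divisor}\label{products}

The goal of this section is the following bound. Put $m=2n-1-(e-\epsilon)$.

\begin{proposition}\label{bound}
Let $D$ be a nef prime divisor.

\emph{(1)} Every admissible map $f:D\dashrightarrow B$ has $\dim B\leq m$.

\emph{(2)} If the isotropic classes among $D_1,\dots,D_s$ are semi-ample, then $r(D)\leq e-\epsilon$.
\end{proposition}

We identify abelian subvarieties of $T$ with their tangent spaces. Let $\dim T=2n_0$, let $k$ be the rank of $D_0$, and write $\sigma=\sigma_0+\dots+\sigma_s$. For $i\geq1$ and $D_i\neq0$, recall that $\nu(D_i)$ is $2n_i$ or $n_i$ according as $q(D_i)$ is positive or zero. Since $\dim G\geq k$,
\begin{equation}\label{nue}
\nu(D)=\sum_{i\geq0}\nu(D_i)\leq e.
\end{equation}
A hyperplane contains its $\sigma$-orthogonal, so $G\not\subset K$ implies $k\geq2$. It follows that $e-\epsilon\geq1$.

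\subsection{The expected quotient}

Define a nef class $\lambda=\lambda_0+\dots+\lambda_s$ as follows. The class $\lambda_0$ is the pull-back of an ample class on $T/G$. For $i\geq1$, take $\lambda_i=0$ if $q(D_i)>0$, take $\lambda_i=D_i$ if $D_i$ is non-zero and isotropic, and take $\lambda_i$ ample if $D_i=0$. With $\nu_i=\nu(\lambda_i)$, we have $\sum\nu_i=2n-e$. So $\Lambda=\prod\lambda_i^{\nu_i}$ is a positive multiple of $\lambda^{2n-e}$.

If $\epsilon=1$, then $m=2n-e$, and $D\Lambda\neq0$ by the definition of $\epsilon$. If $\epsilon=0$, then $m=2n-e-1$ and each $D_i\lambda_i^{\nu_i}$ vanishes. In that case, for each non-zero $D_i$, the class $D_i\lambda_i^{\nu_i-1}$ is a positive multiple of $\lambda_i^{\nu_i}$. To sum up, for some $c>0$,
\begin{equation}\label{Lam}
0\neq D\lambda^m=\begin{cases}c\,D\Lambda&\text{if }\epsilon=1,\\ c\,\Lambda&\text{if }\epsilon=0.\end{cases}
\end{equation}

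Let $\eta=\sum\eta_i$ be any $(1,1)$-class. By reasons of type and the K\"unneth formula, $D\eta\sigma^{n-1}=0$ is equivalent to $D_i\eta_i\sigma_i^{n_i-1}=0$ for all $i$. For $i\geq1$ this means $q(D_i,\eta_i)=0$.

To make it explicit on $T$, choose a basis $\theta_l$ of linear forms, with dual basis $v_l$, such that $D_0=\omega_1+\dots+\omega_k$, where $\omega_l=\sqrt{-1}\,\theta_l\wedge\bar\theta_l$. Let $\xi_l$ be the vector $\sigma_0$-dual to $\theta_l$. Then $\xi_1,\dots,\xi_k$ span $K^\perp$. For any linear form $\theta$, the form $\theta_j\wedge\theta\wedge\sigma_0^{n_0-1}$ equals $\theta(\xi_j)\sigma_0^{n_0}$ up to a fixed non-zero constant. So the condition on $T$ reads
\begin{equation}\label{tor}
\sum_{j\leq k}\bar\theta_j\wedge\iota_{\xi_j}\eta_0=0.
\end{equation}

These conditions hold for $\eta=\lambda$, so $D\lambda\sigma^{n-1}=0$.

\begin{proof}[Proof of proposition \ref{bound} (2)]
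Under the assumption, a multiple of $\lambda$ defines a morphism $\phi$ on $X$. A general hyperplane section $Z$ of $\phi|_D$ has $\int_Z(\sigma\bar\sigma)^{n-1}=0$, so it is tangent to $\cF$. Hence $\phi|_D$ is invariant. Its image has dimension at least $m$ by \eqref{Lam}.
\end{proof}

We turn to (1). Suppose first that $\nu(D)=1$. Then either $D$ comes from a $K3$ factor and $e-\epsilon=1$, so there is nothing to prove, or $D$ is a translate of the hypersurface $K\times\prod X_i$. In the latter case the leaves are the orbits of the one-parameter subgroup $K^\perp$. Their closures are translates of $G$, so $r(D)=\dim G=e-\epsilon$.

From now on $\nu(D)\geq2$, the map $f$ is admissible, and $\beta=\sum\beta_i$ is given by corollary \ref{three}. By \eqref{R1}, we have $q(D_i,\beta_i)=0$ for $i\geq1$, and \eqref{tor} holds for $\beta_0$. We are going to show that
\begin{equation}\label{goal}
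[Z]\lambda^m=0.
\end{equation}

\subsection{The hyperk\"ahler factors}

\begin{lemma}\label{hk}
Let $i\geq1$. Then $\beta_i\lambda_i^{\nu_i}=0$, except possibly when $X_i$ is a $K3$ surface, $D=D_i$ and $D_i^2>0$.
\end{lemma}

\begin{proof}
If $D_i=0$, this holds for reasons of degree. If $D_i$ is non-zero and isotropic, we use the Bogomolov--Verbitsky relation $x^{n_i+1}=0$, valid on the quadric $q(x)=0$. Differentiating it at $D_i$ in the tangent direction $\beta_i$ gives $\beta_iD_i^{n_i}=0$.

Let $q(D_i)>0$. We must show that $\beta_i=0$. As $q$ is negative definite on the orthogonal of $D_i$ in $H^{1,1}(X_i,\R)$, it suffices to show that $q(\beta_i)\geq0$.

If $n_i\geq2$, apply \eqref{R3} to $D_i^{2n_i-3}$ times the top power of an ample class on the other factors. This gives $\beta_i^2D_i^{2n_i-2}\geq0$. By the Fujiki formula and $q(D_i,\beta_i)=0$, this number is a positive multiple of $q(\beta_i)$.

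If $n_i=1$ and $D\neq D_i$, take a complete intersection curve $\Gamma$ of ample divisors in the product of the other factors. Then $D\Gamma>0$, and \eqref{R3} gives
\begin{equation}\label{surf}
0\leq D\beta^2\cdot(X_i\times\Gamma)=(\beta_i^2)(D\Gamma)+2(D_i\beta_i)(\beta\Gamma)=(\beta_i^2)(D\Gamma).
\end{equation}
So $q(\beta_i)\geq0$ again.
\end{proof}

\subsection{The torus factor}

The class of a complex linear subspace of $T\times\{\mathrm{point}\}$ is a product of nef classes. So \eqref{R2} and \eqref{R3} can be tested on such subspaces.

\begin{lemma}\label{torus}
We have $\beta_0|_G=0$, except possibly when $D=D_0$, $k=2$ and $G\not\subset K$. In that case $(D_0\beta_0)|_G=0$.
\end{lemma}

\begin{proof}
View $\beta_0$ and $D_0$ as hermitian forms, and write $\beta_0(v)$ for $\beta_0(v,v)$. Evaluating \eqref{tor} on $(\bar v_j,\bar v)$ with $v\in K$ gives $\beta_0(K^\perp,K)=0$. The $\beta_0$-orthogonal $K'$ of $K$ is an abelian subvariety, because $\beta_0$ is rational. Hence $G\subset K'$. This proves the lemma when $G\subset K$. So assume $G\not\subset K$, and thus $k\geq2$.

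We first diagonalize $D_0$ and $\beta_0$ simultaneously. Let $v\in K\cap K'$ and let $w$ be any vector. As $k\geq2$, there is $u\notin K$ with $D_0(u,w)=0$. Testing \eqref{R2} on the bivector $u\wedge(v+tw)$ gives
$$D_0(u)\,\beta_0(v+tw)+|t|^2D_0(w)\,\beta_0(u)\geq0\qquad(t\in\mathbb C).$$
The left-hand side vanishes at $t=0$, so its linear term vanishes, that is, $\beta_0(v,w)=0$. Thus the kernel of $\beta_0|_K$ lies in the kernel of $\beta_0$, and $K$ has a $\beta_0$-orthogonal complement. We can therefore choose the basis $\theta_l$ so that $\beta_0=\sum b_l\omega_l$.

The matrix $\pi_{jl}=\theta_l(\xi_j)$ is skew-symmetric, and \eqref{tor} becomes
$$b_l\pi_{jl}=0\quad(j\leq k<l),\qquad(b_j+b_l)\pi_{jl}=0\quad(j,l\leq k).$$

Suppose that $\nu(D)\geq3$, and that $\pi_{jl}\neq0$ for some $j,l\leq k$. On the plane $\Sigma=\langle v_j,v_l\rangle$ we then have $D_0\beta_0=0$ and $\beta_0^2=-2b_l^2\omega_j\omega_l$. If $k\geq3$, let $\Gamma$ be a third coordinate axis among $v_1,\dots,v_k$. Otherwise, let $\Gamma$ be a complete intersection curve in $\prod X_i$. In both cases $D\Gamma>0$, and the computation \eqref{surf}, applied to $\Sigma\times\Gamma$, gives $b_l=0$. Hence $b_l\pi_{jl}=0$ for all $j\leq k$ and all $l$. This says that $K^\perp$ lies in the kernel of $\beta_0$. That kernel is an abelian subvariety, so it contains $G$.

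If $\nu(D)=2$, then $D=D_0$ and $k=2$. Since $K^\perp\not\subset K$, we have $\pi_{12}\neq0$, so $b_1+b_2=0$. The space $K'$ is spanned by $v_1$, $v_2$ and the $v_l$ with $b_l=0$. On $K'$, and hence on $G$, we get $D_0\beta_0=(b_1+b_2)\omega_1\omega_2=0$.
\end{proof}

\subsection{End of the proof of proposition \ref{bound}}

The class $\lambda_0^{\nu_0}$ is a multiple of $[G]$. So, outside the two exceptional cases, lemmas \ref{hk} and \ref{torus} give $\beta\Lambda=0$, and \eqref{goal} follows from \eqref{Lam}. In the exceptional cases $\epsilon=1$, and $\Lambda$ is a multiple of the class of $X_i\times\{\mathrm{point}\}$, respectively $G\times\{\mathrm{point}\}$. Then $D\beta\Lambda=0$ because $q(D_i,\beta_i)=0$, respectively by lemma \ref{torus}. So \eqref{goal} holds in all cases.

Let $d=2n-1$, and take a resolution of $D$ on which $f$ becomes a morphism. On it, let $A$ be the pull-back of the hyperplane class of $B$, and $H$ the pull-back of an ample class of $X$. The classes $A$, $\lambda$, $H$ are nef. By \cite[Theorem 4.6]{BH} their volume polynomial is Lorentzian, so the set
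$$J=\{(a,b,c):a+b+c=d,\ A^a\lambda^bH^c>0\}$$
has the following exchange property. If $x,y\in J$ and $x_i>y_i$, there is $j$ with $x_j<y_j$ such that lowering $x_i$ by one and raising $x_j$ by one gives an element of $J$.

By \eqref{Lam}, $(0,m,d-m)\in J$. If $\dim B>m$, then also $(m+1,0,d-m-1)\in J$. Exchanging in the third coordinate gives $(1,m,d-m-1)\in J$. This contradicts \eqref{goal}, since $A$ pushes forward to $Z$. Hence $\dim B\leq m$. \qed

\section{Proofs of the splitting theorem and of the dimension formula}\label{proofs}

\subsection{Theorem \ref{closure} and its corollaries}

If $D$ is normal and $\Q$-factorial, every invariant map is admissible. Take one with $\dim B=2n-1-r(D)$. It stays admissible on the product cover, and then on the nef model $D'$ of proposition \ref{flop}. So $r(D)\geq e-\epsilon$ by proposition \ref{bound} (1). The isotropic components of the class of $D'$ are nef, hence semi-ample by \cite[Theorem 1.2]{EM} or \cite{OA}. Part (2) then gives equality.

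Let $X$ be irreducible. If $q(D)<0$, then $D$ is uniruled by proposition \ref{flop}. If $q(D)\geq0$, the argument above applies, and $e-\epsilon$ equals $n$ or $2n-1$. When $q(D)=0$, the invariant map $\phi$ is the Lagrangian fibration defined by $D'$. This is corollary \ref{irred}.

For corollary \ref{kappa} we may assume that $D$ is not uniruled. The nef model $D'$ is normal and $K_{D'}=D'|_{D'}$. So, by \eqref{nue},
$$\kappa(D)\leq\nu(D')-1\leq e-1\leq r(D).$$

\subsection{Theorem \ref{main}}

Under (a) or (b) there is an admissible map with $\dim B=2n-2$. Replace $X$ by its product cover, and $D$ by a component of its inverse image. Propositions \ref{flop} and \ref{bound} (1) give $e-\epsilon\leq1$.

If $\epsilon=0$, then $e=1$. If $\epsilon=1$, then $e\leq2$, while either some $q(D_i)$ is positive or $k\geq2$. So exactly one of the classes $D_0,\dots,D_s$ is non-zero, and there are three possibilities.

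\smallskip
\emph{It lies on a $K3$ factor $S$.} Write $X=S\times Y$. The divisor $D$ is numerically trivial on the fibres $\{x\}\times Y$, so $D=C\times Y$. The form $\sigma$ is a direct sum, so the leaves are the curves $C\times\{y\}$.

\smallskip
\emph{It is $D_0$, with $k=2$ and $G=K^\perp\not\subset K$.} Then $G$ is a symplectic abelian surface, and $G\times K\to T$ is an isogeny on which $\sigma_0$ becomes a direct sum. We conclude as before, with $S=G$ and $Y=K\times\prod X_i$.

\smallskip
\emph{It is $D_0$, with $k=1$, and $G=K^\perp\subset K$ is an elliptic curve.} Then $D$ is a translate of $K\times\prod X_i$, and the leaves are translates of $G$. By Poincar\'e reducibility there are isogenies $G\times K_1\to K$ and $G\times G'\times K_1\to T$. The form $\sigma_0$ is symplectic on $K_1$. Take $S=G\times G'$, $Y=K_1\times\prod X_i$, and for $C$ a translate of $G$.

\smallskip
This proves the first assertion. Normalization commutes with \'etale base change. So, if $\tilde C$ is the normalization of $C$, then $\tilde C\times Y$ is a finite \'etale cover of the normalization of the original divisor. The remaining assertions follow. \qed

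\section{Divisors singular in codimension three}\label{examples}

In this section we prove theorem \ref{sharp}.

\subsection{The construction}

By \cite[Propositions 2.2, 2.3 and 2.7]{GS}, there is a $K3$ surface $S$ with a symplectic involution $\iota$ such that $NS(S)=\Z L\oplus E_8(-2)$, where $L$ is ample, $\iota$-invariant, and $L^2=4n-4$. Moreover, each eigenspace of $H^0(S,L)$ has dimension $n$ and vanishes at exactly four of the eight fixed points. Let $V$ be one of the eigenspaces, and $S_0$ the $K3$ surface which resolves $S/\iota$.

The $L$-degree of any curve is a multiple of $L^2\geq4$. So all members of $|L|$ are integral, and $L$ is very ample by Saint-Donat's criterion \cite{SD}. Hence the four fixed points are the only base points of $|V|=\PP^{n-1}$. At each of them the local equations of the members of $|V|$ are odd, and their linear terms span the cotangent space. A general $C\in|V|$ is therefore smooth of genus $2n-1$, and $C_0=C/\iota$ has genus $n-1$.

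Let $D\subset S^{[n]}$ be the zero scheme of the determinant of the evaluation map $V\otimes\cO\to L^{[n]}$. It consists of the subschemes which lie on a member of $|V|$. Its class is $L-\delta$, where $2\delta$ is the Hilbert--Chow divisor, so
$$q(D)=(4n-4)-(2n-2)=2n-2.$$
Consider the incidence scheme
$$I=\{(\zeta,C):\zeta\subset C\}\subset S^{[n]}\times|V|,$$
which is defined by a section of a vector bundle of rank $n$. Its fibres $C^{[n]}$ are irreducible of dimension $n$ \cite{AIK}. So $I$ is irreducible of dimension $2n-1$. The projection $I\to D$ is an isomorphism outside the locus $D_2$ of subschemes lying on a pencil.

\subsection{The singular locus}

\begin{lemma}\label{double}
A general member $C$ of an irreducible $(n-2)$-dimensional family in $|V|$ has at most double points, and is smooth at the base points.
\end{lemma}

\begin{proof}
The image of $C$ in $S_0$ moves in a family of dimension $n-2$ on a $K3$ surface. Its geometric genus $g_0$ is therefore at least $n-2$ (see \cite{DS}). At a base point the multiplicity of $C$ is odd, so some branch is $\iota$-invariant. Thus $\iota$ has at least four fixed points on the normalization of $C$. By the Hurwitz formula, this normalization has genus at least $2g_0+1\geq2n-3$. The total $\delta$-invariant of $C$ is thus at most two, which excludes points of multiplicity three or more.
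\end{proof}

\begin{lemma}
The singular locus of $D$ has dimension at most $2n-4$.
\end{lemma}

\begin{proof}
We first bound $D_2$. If $\zeta\subset C$ lies in $D_2$, it is contained in a divisor of the $(n-2)$-dimensional linear system cut out by $V$ on $C$. Such $\zeta$ form a set of dimension at most $n-2$ when $C$ is smooth, and a proper closed subset of $C^{[n]}$ for every $C$. So the inverse image of $D_2$ in $I$ has dimension at most $2n-3$. Its fibres over $D_2$ have positive dimension, so $\dim D_2\leq2n-4$.

It remains to bound the singular locus of $I$. Let $s\in V$ define $C$. Then $I$ is smooth at $(\zeta,C)$ if and only if the map
$$\mathrm{Hom}(\mathcal I_\zeta,\cO_\zeta)\oplus V\to H^0(L|_\zeta),\qquad(\varphi,v)\mapsto v-\varphi(s),$$
is surjective. The first summand splits over the points $x$ of $\zeta$. It surjects onto the part supported at $x$ whenever $s$ is one of two generators of $\mathcal I_{\zeta,x}$. This is the case if $C$ is smooth at $x$.

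The subschemes of length $l$ of $S$ supported at a given point form an irreducible variety of dimension $l-1$ \cite{Br}. So the $\zeta\subset C$ meeting $j$ singular points of $C$ form a set of dimension at most $n-j$.

Suppose that the singular locus of $I$ has a component of dimension at least $2n-3$, with general point $(\zeta,C)$. Then $C$ is singular and general in a family of dimension $n-2$. Moreover, $\zeta$ meets exactly one singular point $x$ of $C$, and its part $\zeta_x$ is general among all the subschemes of $S$ of the same length $l$ supported at $x$. As $C$ contains all of these, $l\leq\mathrm{mult}_xC$. By lemma \ref{double}, $l\leq2$ and $x$ is not a base point.

If $l=1$, the summand $V$ surjects onto the remaining part $L|_x$. If $l=2$, the direction of $\zeta_x$ is not in the tangent cone of $C$, so $s$ is one of two generators of $\mathcal I_{\zeta,x}$. In both cases $I$ is smooth at $(\zeta,C)$, a contradiction.
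\end{proof}

In particular $D$ is a normal prime divisor.

\subsection{The leaves}

The rational map $S^{[n]}\dashrightarrow S_0^{[n]}$ is \'etale and symplectic near a general point of $D$. It sends $D$ to the divisor swept out by the varieties $C_0^{(n)}$. As $C_0$ has genus $n-1$, this divisor is covered by rational curves, namely the pencils of degree $n$ on the curves $C_0$. These are then its leaves. So $\cF$ is algebraic on $D$. The closures of its general leaves are the components of the general fibres of the norm maps
$$C^{(n)}\to\mathrm{Pic}^n(C_0).$$
Such curves are instances of the special subvarieties of Prym varieties studied in \cite{Be}.

Fix a general $C$. The Abel--Jacobi map sends $C^{(n)}$ birationally onto $W_n\subset J(C)$. So the general leaves are not rational, and their images lie in translates of the Prym variety, a proper abelian subvariety of $J(C)$.

Suppose that the general leaves have genus one, or are all birational to a fixed curve. Their images in $J(C)$ then fall into countably many classes up to translation. Hence $W_n=\Gamma+R$ for one such image $\Gamma$ and some irreducible subvariety $R$. The theta divisor is then
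$$\Theta=W_n+W_{n-2}=\Gamma+(R+W_{n-2}).$$
The second summand has codimension two, because $\Theta$ is not invariant under a non-zero translation. Schreieder \cite{Sc} proved that if the theta divisor of an indecomposable principally polarized abelian variety is the sum of a curve and a subvariety of codimension two, then the abelian variety is the Jacobian of that curve, with its Abel--Jacobi embedding. So $\Gamma$ generates $J(C)$, a contradiction.

This proves (2). By theorem \ref{main}, the singular locus of $D$ cannot have codimension four or more, so (1) holds as well.

\subsection{The case $n=2$}

Here $S$ is a quartic surface without lines. The divisor $D$ is the pull-back of a hyperplane section of the Grassmannian under the finite map sending $\zeta$ to the line it spans, so it is ample. Its singularities are isolated, and lemma \ref{double} applies to every member of the pencil $|V|$.

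An isolated threefold hypersurface singularity whose quadratic part has rank at least two is of type $cA$, hence terminal. We check this rank condition. The locus $D_2$ consists of the pairs of distinct base points, where $D$ has the equation $x_1y_2-x_2y_1=0$. At any other singular point, $\zeta$ lies on a unique member $C$, and by the smoothness criterion above it is supported at double points of $C$. Near those points the pencil is given by a function $\psi$ vanishing on $C$.

If $\zeta$ is reduced, $D$ has the equation $\psi(x)-\psi(x')=0$, whose quadratic part has rank at least two. Otherwise, choose coordinates in which $\zeta$ has ideal $(u^2,w)$. On the plane of subschemes $(u^2,\,w-au-b)$, the equation of $D$ restricts to
$$\psi_u(0,b)+a\,\psi_w(0,b).$$
At a singular point of $D$ this gives $\psi_{uw}(0)=0$. Also $\psi_{uu}(0)=0$, since otherwise $\mathcal I_\zeta=(\psi,w)$ and $D$ is smooth at $\zeta$. Hence $\psi_{ww}(0)\neq0$. So the monomial $ab$ occurs and $a^2$ does not, and the rank is again at least two.

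Thus $D$ is terminal with ample canonical class. This completes the proof of theorem \ref{sharp}. \qed

\end{document}
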